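\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\tmld}{\operatorname{tmld}}
\newcommand{\glct}{\operatorname{glct}}
\newcommand{\Rct}{\operatorname{Rct}}
\newcommand{\Ft}{\operatorname{Ft}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{Optimal local gaps on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first gap of local minimal log discrepancies (mld's) of threefolds is $\frac1{31}$: the largest mld below $1$ at a point of a $\Qq$-Gorenstein threefold is $\frac{30}{31}$. This value is attained by a hyperquotient singularity, whereas the optimal value for quotient and toric singularities is $\frac{25}{26}$. Since the corresponding gap of thresholds on surfaces is $\frac1{13}$, a question of J.~Liu and V.~V.~Shokurov has a negative answer.

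For threefold pairs with standard coefficients, we show that the three largest local mld's below $1$ are $\frac{41}{42}$, $\frac{35}{36}$ and $\frac{30}{31}$. For such pairs, the local gap in dimension $3$ therefore does agree with the global gap in dimension $2$. We also prove that global log canonical thresholds and $\Rr$-complementary thresholds of Fano type varieties have the same first gap in every dimension. No computer calculation is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are normal and defined over $\Cc$.

\medskip

\noindent\textbf{First gap of local mld's of threefolds}. The $1$-gap conjecture says that, in a fixed dimension, mld's smaller than $1$ stay away from $1$. It is a special case of the ACC conjecture for mld's \cite{Sho88}. Liu and Shokurov proposed to compute this gap from projective varieties of one dimension less. In the notation recalled in Definition \ref{defn: gaps}, they asked \cite[Question 1.13]{LS23} whether
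\begin{equation}\label{eq: question}
\delta_{\glct}(d)=\delta_{\tmld}(d+1)=\delta_{\mld}(d+1)=\delta_{\Rct}(d)=\delta_{\Rct,\Ft}(d)>0.
\end{equation}
They confirmed this for $d=1$. For $d=2$, their main theorems and \cite{LX21} show that four of these numbers equal $\frac1{13}$. The remaining one, the local gap $\delta_{\mld}(3)$, was left open. We determine it.

\begin{thm}\label{thm: 30/31}
Let $x$ be a point of a $\Qq$-Gorenstein threefold $X$ with $\mld(X;x)<1$. Then $\mld(X;x)=\frac{30}{31}$ or $\mld(X;x)\le\frac{29}{30}$.
\end{thm}

\begin{ex}\label{ex: 30/31}
The singularity
$$X=(x_1x_2+x_3^3+x_4^2=0)\subset\tfrac1{31}(0,5,12,18)$$
has mld $\frac{30}{31}$ at the origin. This is checked in Section \ref{sec: main}.
\end{ex}

Thus $\delta_{\mld}(3)=\frac1{31}$, and (\ref{eq: question}) fails for $d=2$.

The closest earlier results concern the global mld, which is the minimum over all exceptional divisors. For threefolds, Jiang \cite{Jia21} proved that it has a gap at $1$. Liu and Xiao \cite{LX21} found the optimal value $\frac{12}{13}$, and Liu and Luo \cite{LL22} studied the accumulation points. These results do not bound $\mld(X;x)$ when $x$ lies on a curve of non-canonical singularities, because the global minimum may then be attained along the curve. In Example \ref{ex: 30/31}, that curve is the $x_1$-axis.

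\medskip

\noindent\textbf{Quotient and toric singularities}. The global bound $\frac{12}{13}$ is attained by the cyclic quotient $\frac1{13}(3,4,5)$. The local bound cannot be attained in this way.

\begin{thm}\label{thm: 25/26}
Let $X\ni x$ be a threefold quotient or $\Qq$-Gorenstein toric singularity with $\mld(X;x)<1$. Then $\mld(X;x)\le\frac{25}{26}$. Equality holds for $\frac1{26}(5,7,13)$.
\end{thm}

\medskip

\noindent\textbf{Pairs with standard coefficients}. The standard coefficients are $1$ and the numbers $1-\frac1m$, where $m$ is a positive integer. For these we obtain the first three gaps.

\begin{thm}\label{thm: 41/42}
Let $(X,B)$ be a threefold log pair with standard coefficients and $x\in X$ a point. If $\frac{29}{30}<\mld(X,B;x)<1$, then
$$\mld(X,B;x)\in\left\{\tfrac{30}{31},\tfrac{35}{36},\tfrac{41}{42}\right\}.$$
These three values occur, and so does $\frac{29}{30}$.
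\end{thm}

By Koll\'ar \cite{Kol94}, $\frac{41}{42}$ is also the largest $b<1$ for which there is an lc Calabi-Yau surface pair $(V,B+bS)$, with $B$ standard and $S\neq0$ an effective Weil divisor. So the global-to-local principle behind (\ref{eq: question}) holds for $d=2$ once standard coefficients are allowed on both sides.

\medskip

\noindent\textbf{Gaps of thresholds in every dimension}. The equalities in (\ref{eq: question}) that do not involve mld's behave as Liu and Shokurov expected.

\begin{thm}\label{thm: thresholds}
We have $\delta_{\glct}(d)=\delta_{\Rct,\Ft}(d)$ for every $d$. If every projective dlt pair of dimension $d$ with pseudo-effective log canonical divisor has a good minimal model, then $\delta_{\Rct}(d)$ has the same value.
\end{thm}

The assumption in the second sentence holds for $d\le3$; see \cite{OAI26} for an announced proof of abundance in general. For gaps of thresholds on surfaces with other coefficient sets, see He and Shokurov \cite{HS26}.

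\begin{rem}
We do not prove the $1$-gap conjecture in dimension $\ge4$. Nor do we decide whether $\delta_{\glct}(d)=\delta_{\tmld}(d+1)$ for $d\geq3$.
\end{rem}

\noindent\textit{Sketch of the proofs}. As in \cite{Rei87,Jia21,LX21}, we pass to a cyclic quotient of a cDV hypersurface and test it with weights. Our singularities need not be isolated, so we do not use the terminal lemma. Instead, we start from a weight $w$ computing the mld and compare it with the weights $kw-n$, where $k$ is a small integer and $n$ is an integral vector. This gives linear inequalities in $w$ that do not involve the order of the group.

For toric singularities, such inequalities and the use of Minkowski's theorem go back to Hensley \cite{Hen83}; see also \cite{Amb16}. For hypersurfaces we must also control the order of the equation. Type $cA$ leaves a single equation, that of Example \ref{ex: 30/31}. For the other types, we first show that the mld is computed by a weight. We then rule them out, mostly with the single inequality of Lemma \ref{lem: M}.

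For Theorem \ref{thm: thresholds}, we use the familiar reductions by adjunction and the MMP (cf. \cite{Kol94,HMX14,LS23}). They introduce standard coefficients but lower the dimension. A cone construction removes these coefficients at the cost of one dimension.

\section{Preliminaries}

Our terminology is that of \cite{KM98,LS23}. We write $\mld(X,B;x)$ for the infimum of the log discrepancies of the prime divisors over $X$ whose center is $\bar x$.

For a vector $w$, we write $|w|$ for the sum of its coordinates. The notation $w>n$ means that every coordinate of $w-n$ is positive. If $g$ is a power series and $w>0$, then $w(g)$ is the least $w$-weight of a monomial of $g$, and $g_w$ is the initial form. For $t\in\Rr$, we put $\langle t\rangle:=t-\lceil t\rceil+1\in(0,1]$.

\begin{defn}[{\cite[Definition 1.12]{LS23}}]\label{defn: gaps}
The \emph{first gap} of a set $\Sigma$ is $1-\sup\{t\in\Sigma\mid t<1\}$. Below, $X$ has dimension $d$ and $S$ is a non-zero effective Weil divisor.
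\begin{enumerate}
\item $\delta_{\mld}(d)$ and $\delta_{\tmld}(d)$ are the first gaps of the numbers $\mld(X;x)$ and of the global mld's, respectively.
\item $\delta_{\glct}(d)$ is the first gap of the numbers $b$ such that $(X,bS)$ is projective and klt with $K_X+bS\equiv0$.
\item $\delta_{\Rct}(d)$ is the first gap of the numbers
$$\Rct(X,0;S):=\sup\{t\mid (X,B^+)\text{ is lc and }K_X+B^+\sim_\Rr0\text{ for some }B^+\ge tS\}$$
with $X$ projective. Restricting to $X$ of Fano type gives $\delta_{\Rct,\Ft}(d)$.
\end{enumerate}
\end{defn}

Let a finite group $G$ act faithfully on a Gorenstein canonical germ $V\ni o$. Let $(X\ni x,B)$ be the quotient, with the branch boundary for which $K_X+B$ pulls back to $K_V$. Then $B=0$ if and only if $G$ contains no \emph{reflection}, that is, no non-trivial element fixing a divisor pointwise.

A \emph{valuation} will mean a positive multiple of a divisorial valuation centered at $o$. Its log discrepancy on $V$ is denoted by $A(v)$. We call $v$ \emph{integral} if it takes integer values on $G$-invariant functions. The ramification formula \cite[Proposition 5.20]{KM98} gives
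\begin{equation}\label{eq: mld}
\mld(X,B;x)=\min\{A(v)\mid v\text{ is integral}\}.
\end{equation}
These notions are unchanged by completion, so we use formal coordinates freely.

\begin{lem}\label{lem: j}
Let $n=\dim V$ and let $\omega$ generate $\omega_V$. Let $t_1,\dots,t_n$ be semi-invariant functions with $dt_1\wedge\dots\wedge dt_n=J\omega\ne0$. For every integral valuation $v$,
$$A(v)=\sum v(t_i)-v(J)+j\quad\text{with }j\in\Zz_{\geq0}.$$
Moreover, $j=0$ if and only if the initial forms of the $t_i$ are algebraically independent.
\end{lem}
\begin{proof}
The form $\bigwedge dt_i/t_i$ descends to $X$. There $v$ restricts to $m\operatorname{ord}_E$ for a prime divisor $E$ and an integer $m>0$. The number $j$ is $m(1+\operatorname{ord}_E\bigwedge dt_i/t_i)$. This logarithmic form has at most a simple pole along $E$. In characteristic $0$, its residue is non-zero exactly when the initial forms are algebraically independent.
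\end{proof}

\begin{rem}\label{rem: inertia}
Suppose that $v$ attains the minimum in (\ref{eq: mld}). Its inertia group is cyclic, and $v$ is integral for this subgroup. Hence replacing $G$ by the inertia group does not change the minimum. After this replacement, two semi-invariant functions have the same character if and only if their $v$-values are congruent modulo $\Zz$.
\end{rem}

\section{Set-up and reductions}

\subsection{The toric case}

Let $N\supset\Zz^d$ be a lattice. Suppose that $\beta$ minimizes $|\beta|$ among the positive vectors of $N$, and that $|\beta|=1-\delta<1$. If $0\ne n\in\Zz^d_{\ge0}$ and $k=|n|+1$, then $|k\beta-n|=1-k\delta$. Therefore
\begin{equation}\label{eq: toric}
\beta_i\le\frac{n_i}{|n|+1}\quad\text{for some }i.
\end{equation}
For $d=2$, the vectors $n=(1,0),(0,1),(1,1)$ give $|\beta|\le\frac12+\frac13$.

\begin{lem}\label{lem: 5/6}
Let $(X,B)$ be a klt pair with standard coefficients and $x$ a point of codimension $1$ or $2$. Then $\mld(X,B;x)\notin(\frac56,1)$.
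\end{lem}
\begin{proof}
Codimension $1$ is clear. In codimension $2$, we cut by general hyperplanes and obtain a quotient of $\Cc^2$ with its branch boundary. By Remark \ref{rem: inertia}, we may take the group to be cyclic. The pair is then toric, and the computation above applies.
\end{proof}

\begin{prop}\label{prop: toric}
Let $(X,B)$ be a klt toric threefold pair with standard coefficients and $x$ a torus fixed point. Suppose that $a:=\mld(X,B;x)\in[\frac{25}{26},1)$. Then $a\in\{\frac{25}{26},\frac{27}{28},\frac{29}{30},\frac{35}{36},\frac{41}{42}\}$. If $B=0$, then $a=\frac{25}{26}$.
\end{prop}
\begin{proof}
A small $\Qq$-factorialization and Lemma \ref{lem: 5/6} reduce us to a simplicial cone. As a basis, take the lattice points of log discrepancy $1$ on its rays. Then $N\supset\Zz^3$ has some finite index $r$, and $a=1-\delta$ is the minimum of $|\beta|$ over the positive vectors of $N$. The boundary vanishes exactly when the basis vectors are primitive in $N$.

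Choose $\beta$ to be a vertex of the convex hull of the minimizers, with $\beta_1\ge\beta_2\ge\beta_3$. By (\ref{eq: toric}) for $n=(1,0,0),(1,1,0),(1,1,1)$, we have $\beta_1\le\frac12$, $\beta_2\le\frac13$ and $\beta_3\le\frac14$. Since $|\beta|\ge\frac{25}{26}$, it follows that
$$\beta_1\beta_2\beta_3\ge\tfrac12\cdot\tfrac13\cdot\tfrac5{39}>\tfrac1{47}.$$
No non-zero $\tau\in N$ satisfies $-\beta<\tau<\beta$, since otherwise both $\beta\pm\tau$ would be minimizers. Minkowski's theorem gives $r\beta_1\beta_2\beta_3\le1$, so $r\le46$. As $r\delta$ is an integer, we get $\delta=\frac1r$ and $r\ge26$.

Next apply (\ref{eq: toric}) to $n=(2,1,1),(5,4,3),(3,2,1),(5,3,2)$. Two of the resulting upper bounds for $\beta$, namely $(\frac25,\frac4{13},\frac14)$ and $(\frac5{11},\frac27,\frac15)$, have sum less than $\frac{25}{26}$. Hence $\beta$ is bounded coordinatewise by one of the six vectors $c$ below. We must have $26\le r\le(1-|c|)^{-1}$, $\sum\lfloor rc_i\rfloor=r-1$ and $r\beta_i=\lfloor rc_i\rfloor$. The table lists all solutions.
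\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
$c$ & Bound on $r$ & $(r\beta;r)$\\ \hline
$(\frac5{13},\frac13,\frac14)$ & $31$ & none\\
$(\frac25,\frac13,\frac3{13})$ & $27$ & none\\
$(\frac37,\frac13,\frac15)$ & $26$ & none\\
$(\frac12,\frac13,\frac17)$ & $42$ & $(14,9,4;28)$, $(15,10,4;30)$, $(18,12,5;36)$, $(21,14,6;42)$\\
$(\frac12,\frac3{11},\frac15)$ & $36$ & $(13,7,5;26)$, $(15,8,6;30)$\\
$(\frac12,\frac27,\frac2{11})$ & $30$ & $(14,8,5;28)$\\ \hline
\end{tabular}
\end{center}
Except when $r=26$, the vector $\frac r2\beta$ is congruent modulo $\Zz^3$ to half of a basis vector, so $B\ne0$.
\end{proof}

\subsection{Reduction to cDV points}

\begin{setup}\label{setup}
$V,o,G,v,a,\delta$ satisfy the following.
\begin{enumerate}
\item $V\ni o$ is a smooth or cDV threefold germ, not necessarily isolated.
\item $G$ is a finite cyclic group acting faithfully on $V\ni o$.
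\item $v$ minimizes $A$ among the integral valuations, and $G$ is its inertia group.
\item $A(v)=a=1-\delta$, where $0<\delta<\frac1{30}$.
\end{enumerate}
\end{setup}

\begin{lem}\label{lem: reduction}
Let $(X,B)$ be a klt threefold pair with standard coefficients and $a=\mld(X,B;x)\in(\frac{29}{30},1)$. Then there are data as in Set-up \ref{setup} with this value of $a$. If $B=0$, we may assume that $G$ contains no reflection.
\end{lem}
\begin{proof}
The point $x$ is closed by Lemma \ref{lem: 5/6}. Let $V_0\ni o_0$ be the index one cover of $(X\ni x,B)$. It is Gorenstein and canonical. A crepant divisor centered at $o_0$ lies above a divisor over $x$ of log discrepancy $\frac1e$, where $e$ is the ramification index. Since $a>\frac12$, we have $e=1$.

Let $X_1\to X$ extract exactly these finitely many divisors \cite[Corollary 1.4.3]{BCHM10}. The crepant boundary $B_1$ is the strict transform of $B$. The normalization $V_1$ of $X_1$ in the function field of $V_0$ is crepant over $V_0$. No crepant divisor is centered at a closed point of $V_1$ above $o_0$, so all such points are smooth or cDV \cite[Corollary 5.40]{KM98}.

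Let $x'$ be the generic point of the center on $X_1$ of a divisor computing $a$. Then $\mld(X_1,B_1;x')=a$, so $x'$ is closed. Take a point of $V_1$ above it and apply Remark \ref{rem: inertia}.
\end{proof}

When $V$ is singular, write $V=(f=0)\subset\Cc^4$ with $f$ and the coordinates semi-invariant. The equivariant Morse lemma gives one of three forms:
\begin{itemize}
\item[(A)] $f=x_1x_2+g(x_3,x_4)$ with $\mult g\ge2$;
\item[(B)] $f=x_1^2+x_2^2+g_0(x_3,x_4)$, where $x_1$ and $x_2$ have distinct characters;
\item[(C)] $f=x_1^2+g(x_2,x_3,x_4)$ with $\mult g=3$.
\end{itemize}
Indeed, the sum of the squares of two variables with the same character is a product, and a character of a cyclic group has at most two square roots. In each case, the $v$-weights of all monomials of $f$ are congruent modulo $\Zz$.

\section{Singularities of type (A)}

Let $N\supset\Zz^4$ be the lattice of weights that are integral on all invariant Laurent monomials.

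\begin{lem}\label{lem: A}
Let $f=x_1x_2+g(x_3,x_4)$ be semi-invariant under a finite diagonal group.
\begin{enumerate}
\item Suppose that an integral valuation $v$ has $A(v)<1$ and values $(\alpha,\beta,z,u)$ on the coordinates. Then $A(v)=z+u$ and $\alpha+\beta=(z,u)(g)$.
\item Conversely, a positive vector $(\alpha,\beta,z,u)\in N$ with $\alpha+\beta=(z,u)(g)$ defines an integral valuation of log discrepancy $z+u$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{lem: j}, applied to $x_1,x_3,x_4$ and $J=x_1$, gives $A(v)=z+u+j$. In (1) we must have $j=0$, so $v(g)=(z,u)(g)$. In (2) the initial form of $f$ is irreducible. Hence the weight filtration is a valuation, and it has $j=0$.
\end{proof}

\begin{prop}\label{prop: A}
In Set-up \ref{setup}, suppose that $f$ is of type (A). Then $a\in\{\frac{30}{31},\frac{35}{36},\frac{41}{42}\}$. If $G$ contains no reflection, then $a=\frac{30}{31}$.
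\end{prop}
\begin{proof}
If $\mult g=2$, we may assume, up to exchanging $x_3$ and $x_4$, that $g$ is $x_3x_4$, $x_4^2$, or $x_4^2+x_3^b$ with $b\ge2$. In the first two cases the quotient is toric, and Proposition \ref{prop: toric} applies. We exclude these from now on.

Let $(\alpha,\beta,z,u)$ be the values of $v$, with the coordinates named so that $z\le u$. Put $w=(z,u)$ and $\gamma=w(g)$. Then $z+u=1-\delta$ and $\alpha+\beta=\gamma$. For integers $p,q\ge0$ with $k:=p+q+1\ge2$, put
$$w_{p,q}:=(kz-p,\,ku-q),\qquad |w_{p,q}|=1-k\delta<a.$$
Suppose that $w_{p,q}>0$. By Lemma \ref{lem: A}(2) and the minimality of $a$, we have $w_{p,q}(g)\le\langle k\alpha\rangle$. Since $w_{p,q}(g)\equiv k\gamma$ modulo $\Zz$, this yields
\begin{equation}\label{eq: A}
w_{p,q}(g)=\langle k\gamma\rangle\le\langle k\alpha\rangle\le1,\qquad
\lceil k\alpha\rceil+\lceil k\beta\rceil=\lceil k\gamma\rceil.
\end{equation}

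\smallskip

\noindent\textbf{Step 1}. We show that $u>\frac12$.

Otherwise $z\ge\frac12-\delta$, and both coordinates of $w_{1,1}$ exceed $\frac13$. By (\ref{eq: A}), $g$ contains a square. So $\gamma\in\{2z,2u\}$ and $\frac{14}{15}<\gamma\le1$. Applying (\ref{eq: A}) to $w_{1,1}$ and $w_{2,2}$ gives $\lceil3\alpha\rceil+\lceil3\beta\rceil=3$ and $\lceil5\alpha\rceil+\lceil5\beta\rceil=5$. Hence $\gamma\le\frac35+\frac13=\frac{14}{15}$, a contradiction.

\smallskip

\noindent\textbf{Step 2}. We show that if $u>\frac23$, then $x_4^2$ occurs in $g$ and $\gamma=2u\le\frac32$.

Write $w_{0,1}(g)=2\gamma-e$ and $w_{0,2}(g)=3\gamma-e'$. By (\ref{eq: A}),
$$e=\lceil2\alpha\rceil+\lceil2\beta\rceil-1,\qquad e'=\lceil3\alpha\rceil+\lceil3\beta\rceil-1,\qquad 2\gamma\le e+1.$$
The weight $w_{0,1}$ is the midpoint of $w$ and $w_{0,2}$. Concavity of the order of $g$ gives $2e\le e'<3\gamma\le\frac32(e+1)$. Hence $e\in\{1,2\}$ and $e'=2e$. A monomial of $g$ of least weight for $w_{0,1}$ therefore has least weight for $w$ as well, and has the form $x_3^cx_4^e$.

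If $e=1$, then $c\ge1$ and $\gamma\ge1-\delta$. But $e=1$ and $e'=2$ force $\alpha+\beta\le\frac12+\frac13$. Thus $e=2$ and $cz+2u=\gamma\le\frac32$, so $c=0$.

\smallskip

\noindent\textbf{Step 3}. We show that $\mult g=2$.

Suppose that $\mult g\ge3$. Then $\frac12<u\le\frac23$. By (\ref{eq: A}), every positive $w_{p,q}$ has a coordinate at most $\frac13$. Moreover:
\begin{itemize}
\item[($*$)] If both coordinates of $w_{p,q}$ exceed $\max\{\frac14,k\delta\}$, then $g$ contains the cube of the variable of smaller weight.
\end{itemize}
Indeed, the mixed monomials of degree $3$ and all monomials of degree $\ge4$ then have weight greater than $1$. So does the other cube when the larger coordinate exceeds $\frac13$; we only use ($*$) in that situation.

First suppose that $z\le\frac13$. Then $z>\frac3{10}$ and $u>\frac{19}{30}$. By ($*$) for $w_{0,1}$, the monomial $x_4^3$ occurs in $g$. Since $w_{1,2}>(\frac15,\frac12)$, so does one of $x_3^3$, $x_3^4$, $x_3^2x_4$. Both $3u-4z$ and $2u-2z$ lie in $(0,1)$, so the last two have the wrong character. Thus $\gamma=3z\in(\frac9{10},1]$. Now (\ref{eq: A}) for $w_{0,1}$ and $w_{1,3}$ gives $\lceil2\alpha\rceil+\lceil2\beta\rceil=2$ and $\lceil5\alpha\rceil+\lceil5\beta\rceil=5$. Hence $\gamma\le\frac12+\frac25$, a contradiction.

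So $z>\frac13$. The weight $w_{1,2}$ gives $u\le\frac7{12}$, whence $z>\frac{23}{60}$. If $z\le\frac7{18}$, then ($*$) for $w_{2,3}$ and $w_{1,2}$ shows that $x_3^3$ and $x_4^3$ both occur in $g$. This is impossible, since $0<3u-3z<1$.

Hence $z>\frac7{18}$. Now $w_{2,3}$ gives $u\le\frac59$, whence $z>\frac{37}{90}$, and $w_{1,1}$ gives $z\le\frac49$. Apply ($*$) to $w_{1,1}$ if $z>\frac5{12}$, and to $w_{3,4}$ otherwise. In both cases $x_3^3$ occurs in $g$. Its weight for $w_{2,3}$ is $18z-6\in(1,2]$, so $w_{2,3}(g)=18z-7$.

Let $x_3^cx_4^d$ attain this weight, and write $cz+du=3z+\ell$ with $\ell\in\Zz$. Then $2c+3d=6\ell+7$, so $c\ge2$ and $d\ge1$. Its weight for $w_{2,3}$ is therefore at least $(6z-2)+(1-6\delta)>1$, a contradiction.

\smallskip

\noindent\textbf{Step 4}. We exclude $g=x_3^2+x_4^b$ with $b\ge3$.

Here $\frac12<u\le\frac23$, so $z>\frac14$, $\gamma=2z$, and $\ell:=bu-2z$ is a positive integer. By (\ref{eq: A}), $w_{0,1}(g)=4z-1$. This weight is attained by $x_4^b$, so $b=2\ell+1$. Both monomials then have weight $8z-2$ for $w_{1,2}$, so $z\le\frac38$. Thus $u=\frac{2z+\ell}{2\ell+1}\le\frac7{12}$ and $a\le\frac{23}{24}$, a contradiction.

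\smallskip

\noindent\textbf{Step 5}. We are left with $g=x_3^b+x_4^2$. We show that $b=3$ and $3z=2u$.

Put $n=b+2$ and $j=nz+2\delta=bz-2u+2\in\Zz_{>0}$. For a positive $w_{p,q}$, the integer $kj-np=n(kz-p)+2k\delta$ is positive. The weight of $x_3^b$ minus that of $x_4^2$ is $kj-np-2$. So (\ref{eq: A}) gives
\begin{equation}\label{eq: i=1}
ku-q>\tfrac12\ \Longrightarrow\ kj-np=1.
\end{equation}
By Steps 1 and 2, we have $\frac14-\delta\le z<\frac12$. Let $k\in\{3,4,5\}$ be minimal with $kz>1$. The second coordinate of $w_{1,k-2}$ exceeds $\frac12$, so $n=kj-1$. Moreover $j\ge2$. For $k\le4$ this follows from $n\ge4$, and for $k=5$ it follows from $\gamma=2u$ in Step 2. Hence
$$z=\frac{j-2\delta}{kj-1}\le\frac{2(1-\delta)}{2k-1}.$$
If $k=5$, then $z\ge\frac14-\delta$ gives $\delta\ge\frac1{28}$. If $k=4$, then (\ref{eq: i=1}) for $w_{2,5}$ gives $u\le\frac{11}{16}$, and so $\delta\ge\frac3{80}$. Both are impossible. Thus $k=3$, and (\ref{eq: i=1}) for $w_{2,3}$ gives $u\le\frac7{12}$. Then $z>\frac38$, so $j=2$ and $b=3$.

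\smallskip

\noindent\textbf{Step 6}. We now have $g=x_3^3+x_4^2$ and $w=(2c,3c)$, where $c=\frac a5>\frac{29}{150}$.

Let $r$ be the denominator of $c$. The weight $(c-\frac1r)(2,3)$ lies in the projection of $N$ and has sum less than $a$. By Lemma \ref{lem: A}(2), we must have $6(c-\frac1r)\le1$. Hence $r\le37$. Since $\delta=1-5c\in\frac1r\Zz$ and $\delta<\frac1{30}$, we get $\delta=\frac1r$ and $r\equiv1\pmod5$. So $r\in\{31,36\}$.

If $r=36$, then $w_{2,3}(g)=1$, so $6\alpha\in\Zz$ by (\ref{eq: A}). Therefore $18(\alpha,\beta,z,u)\equiv(0,0,0,\frac12)$ modulo $\Zz^4$, and $G$ contains a reflection.
\end{proof}

\section{Singularities of types (B) and (C)}

In this section we prove the following.

\begin{prop}\label{prop: BC}
In Set-up \ref{setup}, $f$ is not of type (B) or (C).
\end{prop}

In both types, write $f=x_1^2+g(x_2,x_3,x_4)$. For a positive weight $w=(y,z,u)$ on $x_2,x_3,x_4$, put
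$$b(w):=|w|-\tfrac12w(g).$$
Let $w_v$ be the vector of values of $v$ on these coordinates. By Lemma \ref{lem: j},
\begin{equation}\label{eq: a}
a=|w_v|+j-\tfrac12v(g),\qquad j\in\Zz_{\ge0}.
\end{equation}

\begin{lem}\label{lem: b}
Let $w>0$ satisfy $w\equiv kw_v$ modulo $\Zz^3$, where $k\ge1$. Then either $b(w)\ge\frac32-k\delta$, or $k=1$ and $b(w)=a$.
\end{lem}
\begin{proof}
Extend the monomial valuation $w$ to a valuation $v'$ on the double cover $V$. Then $A(v')=b(w)$ and $v'(x_1)=\frac12w(g)\equiv kv(x_1)$ modulo $\frac12\Zz$. By (\ref{eq: a}), $b(w)=1-k\delta+\frac i2$ for some $i\in\Zz$. The integer $i$ is even exactly when $v'(x_1)\equiv kv(x_1)$ modulo $\Zz$.

The valuation $w$ is integral on the field of invariant functions of $x_2,x_3,x_4$. The invariant field of $V$ is either this field or a quadratic extension generated by $x_1$ times a Laurent monomial. Hence $2v'$ is always integral, and $v'$ is integral when $i$ is even.

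If $i<0$, then $A(2v')\le1-2k\delta<a$, which is impossible. If $i=0$, then $1-k\delta\ge a$, so $k=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: BC} for type (B)]
Write $w_v=(y,z,u)$. By Remark \ref{rem: inertia}, $y-v(x_1)\in\frac12+\Zz$, and we may assume that this number is positive. Then (\ref{eq: a}) gives $j=0$, $y=v(x_1)+\frac12$ and $z+u=\frac12-\delta$. In particular, $w_v(g_0)=2y-1$. The weight $(2y-1,2z,2u)$ has $b=1-2\delta$, contrary to Lemma \ref{lem: b}.
\end{proof}

From now on, $f$ is of type (C).

\subsection{A weight computing the mld}

In any coordinates, $g$ contains a monomial
\begin{equation}\label{eq: cdv}
x_2^i\,m(x_3,x_4)\quad\text{with}\quad 2i+\deg m\le5.
\end{equation}
Otherwise the weight $(2,1,1)$ or its double would give a divisor over $o\in V$ of log discrepancy at most $1$, and a cDV point has no such divisor. Consequently, for a weight $w=(y,z,u)$ with $y\ge z\ge u$,
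\begin{equation}\label{eq: 5z}
3u\le w(g)\le3y,\qquad\text{and}\qquad w(g)=3y\ \Longrightarrow\ 3y\le5z.
\end{equation}

\begin{lem}\label{lem: weight}
In suitable semi-invariant coordinates, $b(w_v)=a$.
\end{lem}
\begin{proof}
Choose $x_2,x_3,x_4$ so that $|w_v|$ is maximal. This is possible because $|w_v|$ is bounded by the log discrepancy of $v$ on $\Cc^3$. Write $w=w_v=(y,z,u)$ with $y\ge z\ge u$. By Lemma \ref{lem: b}, it suffices to prove that $b(w)\le a$.

On the weighted blow-up of $\Cc^3$ defined by $w$, the center $Z$ of $v$ meets the open torus orbit of the exceptional divisor $F$. Suppose that $(F,\frac12(g_w=0))$ is lc at the generic point of $Z$. Then inversion of adjunction gives $v(g)\le w(g)+2j$, and (\ref{eq: a}) gives $b(w)\le a$. So we may assume that this pair is not lc there. By (\ref{eq: 5z}), the degree of $g_w$ in $x_2$ is at most $3$.

Suppose that this degree is $3$. Up to a scalar, write $g_w=(x_2-h)^3+p(x_2-h)+q$, where $h,p,q$ are weighted homogeneous in $x_3,x_4$. By (\ref{eq: 5z}), $p$ and $q$ have degree at most $3$ and $5$ in $x_3$, respectively. Unless $p=q=0$, the curve $(g_w=0)$ therefore has only simple singularities on the open orbit, and the pair is lc. If $p=q=0$, then $v(x_2-h)>y$. As $x_2-h$ is semi-invariant by Remark \ref{rem: inertia}, this contradicts the choice of coordinates.

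So $g_w$ has degree at most $2$ in $x_2$. Rescaling $x_2$ degenerates it to its leading term. By semicontinuity of lc thresholds, its leading coefficient vanishes to order at least $3$ along $Z$. That coefficient is thus divisible by $\Phi^3$, where $\Phi=x_3^c-\lambda x_4^d$ is irreducible and vanishes on $Z$. The choice of coordinates forces $c\ge2$. Hence $w(g)\ge6z$, and $i\in\{1,2\}$ in (\ref{eq: cdv}).

The restriction $v_0$ of $v$ to $\Cc[[x_3,x_4]]$ has log discrepancy $z+u+j_0$. Since $\Phi$ vanishes on $Z$, Lemma \ref{lem: j} gives $j_0\ge1$. Put $\rho=y+j-j_0$ and $\partial=\partial/\partial x_2$. Then
\begin{equation}\label{eq: rho}
a=z+u+j_0+\rho-\tfrac12v(g),\qquad v(\varphi)\le v(\partial\varphi)+\rho\quad\text{for all }\varphi\neq0.
\end{equation}
To see the inequality, take a form $d\log s_1\wedge d\log s_2$ in $x_3,x_4$ with a pole along $v_0$. Its product with $d\log\varphi$ has at most a simple pole along $v$.

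If $i=2$, the linear part of $\partial^2g$ involves $x_3$ or $x_4$. So $v(\partial^2g)\le z$ by the choice of coordinates. Then (\ref{eq: rho}) gives $a\ge\frac z2+u+j_0>1$, which is absurd.

Thus $i=1$, $y\ge3z$ and $w(\partial g)\le3z$. The initial form of $\partial g$ does not involve $x_2$ and is not divisible by $\Phi^2$. By inversion of adjunction, $v(\partial g)\le3z+j$. Now (\ref{eq: rho}) gives $2a\ge y-z+1$, and so
$$b(w)\le y+u-2z\le y-z\le2a-1<a.\qedhere$$
\end{proof}

\subsection{The numerical inequality}

Among the positive weights $w\equiv w_v$ with $b(w)=a$, fix one with $|w|$ minimal. Order the coordinates so that $w=(y,z,u)$ has $y\ge z\ge u$. Put $D=w(g)$, so that
\begin{equation}\label{eq: sum}
y+z+u=a+\tfrac D2.
\end{equation}

\begin{lem}\label{lem: M}
Let $k\ge1$ and $0\ne n\in\Zz^3_{\ge0}$ satisfy $kw>n$. Put $e=2|n|-2k+3$. Then
\begin{equation}\label{eq: loss}
(kw-n)(g)\le kD-e.
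\end{equation}
In particular,
\begin{equation}
D\ \ge\ e\cdot\min_{n_i>0}\frac{w_i}{n_i}.\tag{$M(n_1,n_2,n_3;k)$}
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem: b} and the choice of $w$, we have $b(kw-n)\ge\frac32-k\delta$. By (\ref{eq: sum}), this is (\ref{eq: loss}). Let $\mu$ be the displayed minimum. Then $kw-n\ge(k-\frac1\mu)w$ coordinatewise, so $(kw-n)(g)\ge(k-\frac1\mu)D$. Hence $D\ge e\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: BC} for type (C)]
We use $\delta<\frac1{30}$ and (\ref{eq: sum}) throughout. Each time we apply $M(n;k)$, the condition $kw>n$ follows from the bounds already obtained.

\medskip

\noindent\textbf{Case 1}. $y>1$. By $M(1,0,0;1)$ and (\ref{eq: 5z}), we have $D=3y\le5z$. Hence $z+u=a+\frac D6$.

If $z>1$, then $M(1,1,0;1)$ gives $D=5z>5$, so $u=a-\frac D{30}$. We have $D\le6$, since otherwise $M(2,1,0;1)$ gives $D\ge\frac76D$. Thus $u>\frac34$, and $M(3,2,1;2)$ gives $D\ge\frac{11}{10}D$, a contradiction.

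If $z\le1$ and $u>\frac12$, then $M(2,1,1;2)$ gives $D\ge7u>\frac72$. Thus $z\ge a+\frac D{42}>1$, a contradiction.

If $z\le1$ and $u\le\frac12$, then $D\le3+6\delta$, $z>a$ and $u>\frac12-\delta$. But $M(2,2,1;3)$ gives $D\ge\frac72-7\delta>3+6\delta$.

\medskip

\noindent\textbf{Case 2}. $y\le1$ and $z>\frac12$. Put $\eta=y-a\le\delta$, so that $D=2z+2u+2\eta$. By $M(1,1,0;2)$,
\begin{equation}\label{eq: 3z}
D\ge3z>\tfrac32,\qquad\text{hence}\qquad D\le6(u+\eta)\quad\text{and}\quad u+\eta>\tfrac14.
\end{equation}
We also have
\begin{equation}\label{eq: 7u}
D<7u,
\end{equation}
since otherwise $\eta\ge\frac D{42}>\frac1{28}$.

\smallskip

\noindent\textbf{Case 2.1}. $u\le\frac14$. Then $y>a$ and $u>\frac15$. By $M(4,2,1;5)$, (\ref{eq: 3z}) and (\ref{eq: 7u}), we get $\frac74y\le D\le\frac32+6(y-a)$. This forces $y>1$, a contradiction.

\smallskip

\noindent\textbf{Case 2.2}. $\frac14<u\le\frac13$. Then $y>a-\frac1{12}>\frac34$. By $M(3,2,1;4)$ and (\ref{eq: 7u}), either $D\ge\frac72z$ or $D\ge\frac73y$. The first gives $z\le\frac43(u+\eta)<\frac12$. The second gives $\frac73y\le2+6(y-a)$, so $y>1$. Both are impossible.

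\smallskip

\noindent\textbf{Case 2.3}. $u>\frac12$. By $M(1,1,1;2)$, we have $D\ge5u>\frac52$. So $z\ge\frac32u-\delta>\frac23$, and $M(2,2,1;3)$ gives $D\ge\frac72z$. Hence $\eta\ge\frac D{70}>\frac1{28}$, a contradiction.

\smallskip

\noindent\textbf{Case 2.4}. $\frac13<u\le\frac12$ and $z>\frac23$. By $M(2,2,1;3)$ and (\ref{eq: 7u}), we have $D\ge\frac72z$. So $u+\eta>\frac12$ and $D\le\frac{14}3(u+\eta)<\frac52$. In particular, $y>a$ and $u>\frac12-\delta$. Now $M(4,3,2;5)$ gives $D\ge11\min\{\frac y4,\frac z3,\frac u2\}$. But $\frac{11}4y$ and $\frac{11}2u$ exceed $\frac52$, and $\frac{11}3z>2z+1+2\delta\ge D$.

\smallskip

\noindent\textbf{Case 2.5}. $\frac13<u\le\frac12$ and $z\le\frac23$. By (\ref{eq: 3z}), $y>a-\frac14>\frac23$. If $D\ge\frac52y$, then
$$a\le z+u-\tfrac D{10}\le\tfrac7{10}z+\tfrac12\le\tfrac{29}{30}.$$
So $M(2,1,1;3)$ gives $D\ge5u$. Hence $y\ge a-z+\frac32u>\frac34$. If $D\ge\frac73y$, then
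$$a\le y+z-\tfrac3{10}D\le\tfrac3{10}y+z\le\tfrac{29}{30}.$$
So $M(3,2,1;4)$ gives $D\ge\frac72z$. It follows that $\eta>0$, $D\le\frac{10}3(z+\delta)$ and $D\le\frac{14}3(u+\delta)$. In particular, $y>a$ and $D<11\min\{\frac z3,\frac u2\}$.

If $z>\frac35$, then $u\ge\frac34z-\delta>\frac25$. So $M(4,3,2;5)$ gives $D\ge\frac{11}4a$, whereas $D<\frac73$. If $z\le\frac35$, then $M(5,3,2;6)$ gives $D\ge\frac{11}5a>\frac{319}{150}$, whereas $D<\frac{19}9$. Both are contradictions.

\medskip

\noindent\textbf{Case 3}. $y\le\frac12$. Then $3u\le D\le2u+2\delta$, so $D\le6\delta$. Also $z\ge\frac12-\delta$. But $M(1,1,0;3)$ gives $D\ge z$, a contradiction.

\medskip

\noindent\textbf{Case 4}. $\frac12<y\le1$ and $z\le\frac12$. Apply (\ref{eq: loss}) with $n=(1,0,0)$ and $k=2$. It shows that $g$ contains a monomial of weight $D+\ell$, with $\ell\in\Zz_{\ge0}$, that is divisible by $x_2^{2\ell+1}$.

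\smallskip

\noindent\textbf{Case 4.1}. $\ell=0$. Write this monomial as $x_2m$, where $\deg m\ge2$. Then
$$0\le w(m)-2u=y+2z-2a\le2\delta.$$
Hence $\nu:=\min\{\frac y2,z\}\ge\frac12-\delta>\frac7{15}$ and $D\le1+2u+2\delta$. By $M(2,1,0;3)$, we have $D\ge3\nu$, so $u>\frac16>2\delta$.

If $m\ne x_4^2$, then $w(m)-2u\ge\min\{u,z-u\}$. Thus $z-u\le2\delta$ and $u>\frac25$. But then $M(2,1,1;3)$ gives $D\ge5\min\{\nu,u\}>1+2u+2\delta$.

So $m=x_4^2$ and $3\nu\le D\le1+2u$. In particular, $u>\frac15$. Now
\begin{align*}
M(4,2,1;5)&\ \text{ gives }\ D\ge\min\{\tfrac72\nu,7u\}&&\text{if }\tfrac15<u\le\tfrac27,\\
M(6,3,2;7)&\ \text{ gives }\ D\ge\min\{\tfrac{11}3\nu,\tfrac{11}2u\}&&\text{if }\tfrac27<u\le\tfrac13,\\
M(2,1,1;3)&\ \text{ gives }\ D\ge\min\{5\nu,5u\}&&\text{if }\tfrac13<u\le\tfrac12.
\end{align*}
Each of these lower bounds exceeds $1+2u$, a contradiction.

\smallskip

\noindent\textbf{Case 4.2}. $\ell\ge1$. Then $D\ge(2\ell+1)y-\ell\ge3y-1$. Together with $D\ge3u$, this gives
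\begin{equation}\label{eq: last}
y\ge\tfrac D6+a-z\ge\tfrac D6+\tfrac12-\delta,\qquad
u\ge\tfrac D6-\tfrac13+a-z\ge\tfrac D6+\tfrac16-\delta.
\end{equation}
In particular, $D\ge1-6\delta$. We also have $y\ge\frac D2-\delta$, so $D\le2+2\delta$. These bounds imply $D<\frac52y$ and $D<5u$. Thus $M(2,1,1;3)$ cannot apply, which means that $y\le\frac23$ or $u\le\frac13$. In either case, (\ref{eq: last}) gives $z\ge\frac D6+\frac13-\delta$. Hence $D\le1+6\delta$.

Every coordinate of $5w-(3,2,1)$ is now at least $\frac56D-\frac12-5\delta\ge\frac13-10\delta>0$. Since $\mult g=3$, inequality (\ref{eq: loss}) gives
$$3\left(\tfrac56D-\tfrac12-5\delta\right)\le5D-5.$$
So $D\ge\frac75-6\delta>1+6\delta$, a contradiction.
\end{proof}

\section{Gaps of thresholds}

Fix $d$ and put $\epsilon=\delta_{\glct}(d)$. Products with abelian varieties show that $\epsilon\le\delta_{\glct}(e)$ for $e\le d$. In particular, $\epsilon\le\frac13$.

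In this section, $B_0$ denotes a boundary with standard coefficients, and $B_1$ one whose non-zero coefficients lie in $(1-\epsilon,1)$. We call a projective lc pair $(V,B_0+B_1)$ \emph{special} if $K_V+B_0+B_1\equiv0$ and $B_1\ne0$.

Suppose that $(V,B_0+B_1)$ is $\Qq$-factorial and lc. The different on a component of $\lfloor B_0\rfloor$ has coefficients $\frac{m-1+\sum k_ib_i}m\le1$, where the $b_i\geq\frac12$ are coefficients of the pair. It therefore has the form $B_0'+B_1'$ again. Moreover, $B_1'\ne0$ if that component meets $B_1$.

\begin{lem}\label{lem: round}
Suppose that there is no special pair of dimension less than $e$. If $(V,B_0+B_1)$ is a $\Qq$-factorial lc pair of dimension $e$, then $(V,B_0+\lceil B_1\rceil)$ is lc.
\end{lem}
\begin{proof}
Otherwise, increase $B_1$ towards $S=\lceil B_1\rceil$ until an lc center lies in $S$. Let $Z$ be a maximal such center, and take a dlt modification near its generic point. The exceptional part of the pullback of $S$ is non-zero, and its components dominate $Z$. By the negativity lemma, for some component $E$, the strict transform of $S$ meets the general fiber of $E\to Z$. Adjunction to this fiber gives a special pair of smaller dimension (cf. \cite[Section 5]{HMX14}).
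\end{proof}

\begin{lem}\label{lem: cone}
Let $(V,B_0)$ be a projective klt pair and $S$ an ample reduced divisor with $(V,B_0+S)$ lc. Suppose that $K_V+B_0+bS\sim_\Qq0$, where $b\in(0,1)\cap\Qq$. Then there is a projective klt pair $(W,b'S')$ of dimension $\dim V+1$ such that $S'\ne0$ is reduced, $K_W+b'S'\equiv0$, and $b<b'<1$.
\end{lem}
\begin{proof}
Write $1-b=\frac jr$ in lowest terms and put $M=K_V+B_0+S$. The $\Qq$-divisor $rM-jS$ is torsion. Its cyclic cover preserves all the hypotheses, so we may assume that $rM-jS$ is principal. Choose integers $p,q$ with $pj+qr=1$, and put $L=pM+qS$. Then $jL\sim M$ and $rL\sim S$. The denominator of $L$ is exactly $m$ along each component of $B_0$ of coefficient $1-\frac1m$.

Let $R=\bigoplus_{k\ge0}H^0(V,\lfloor kL\rfloor)$, and let $s\in R_r$ define $S$. Since $K_V+B_0\sim(j-r)L$, we have $\omega_R\cong R(j-r)$ by \cite{Wat81}. The cone $\Spec R$ is klt, and $(\Spec R,(s=0))$ is lc outside the vertex. Put $W=\operatorname{Proj}R[t]$ with $\deg t=1$. The grading has no stabilizers in codimension $1$, so $W$ is klt and $\omega_W=\mathcal O_W(j-r-1)$.

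The pair $(W,(t(t^r+s)=0))$ is lc. Along $(t=0)$ this follows from inversion of adjunction. On $(t\neq0)=\Spec R$ it holds because $(s=-1)$ is transversal to the orbits of the grading.

If $j\ge2$, take $S'=(t^r+s=0)$ and $b'=\frac{r-j+1}r$. If $j=1$, take $S'=(t(t^r+s)=0)$ and $b'=\frac r{r+1}$.
\end{proof}

\begin{prop}\label{prop: special}
A special pair of dimension at most $d$ has dimension $d$, is klt, and has $B_0\ne0$.
\end{prop}
\begin{proof}
Take a counterexample of least dimension $e$. Then there is no special pair of dimension less than $e$. Pass to a $\Qq$-factorial dlt modification and run a $(K_V+B_0)$-MMP. Each step is $B_1$-positive, and the MMP ends with a Mori fiber space. Its general fiber is special, so its base is a point.

Suppose that $\lfloor B_0\rfloor\ne0$ on the dlt modification. For $e=1$ this is impossible by counting degrees. For $e\ge2$, a component of $\lfloor B_0\rfloor$ meets $B_1$, either when it is contracted or on the last model. Adjunction then gives a special pair of dimension $e-1$, a contradiction.

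So the pair is klt, and we may assume that $\rho(V)=1$. Put $S=\lceil B_1\rceil$. Then $K_V+B_0+bS\sim_\Qq0$ for a rational $b\in(1-\epsilon,1)$. By Lemma \ref{lem: round}, $(V,B_0+S)$ is lc. If $B_0=0$, then $(V,bS)$ contradicts the definition of $\epsilon$. If $e<d$, then so does the pair given by Lemma \ref{lem: cone}. Hence our pair was not a counterexample.
\end{proof}

\section{Proof of the main theorems}\label{sec: main}

\begin{proof}[Proof of Theorems \ref{thm: 30/31} and \ref{thm: 41/42}]
Let $a=\mld(X,B;x)\in(\frac{29}{30},1)$. If the pair is klt near $x$, then Lemma \ref{lem: reduction} puts us in Set-up \ref{setup}. Proposition \ref{prop: toric} applies when $V$ is smooth, and Propositions \ref{prop: A} and \ref{prop: BC} apply otherwise. They give $a\in\{\frac{30}{31},\frac{35}{36},\frac{41}{42}\}$, with $a=\frac{30}{31}$ if $B=0$.

In general, the pair is lc near $x$. Let $(Y,B_Y)$ be a $\Qq$-factorial dlt modification, and let $x'$ be the generic point of the center of a divisor computing $a$. Then $\mld(Y,B_Y;x')=a$.

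Suppose that $x'\in\lfloor B_Y\rfloor$. The pairs $(Y,B_Y-\frac1m\lfloor B_Y\rfloor)$ are klt with standard coefficients. Their mld's at $x'$ are greater than $a$ and tend to $a$, contradicting the finiteness just proved. So $(Y,B_Y)$ is klt near $x'$, and $B_Y=0$ there if $B=0$. The klt case now applies.

The values $\frac{29}{30},\frac{35}{36},\frac{41}{42}$ are attained by the toric pairs with lattice $\Zz^3+\Zz(\frac12,\frac13,t)$ for $t=\frac2{15},\frac5{36},\frac17$, respectively. Indeed, a positive lattice point of sum less than $1$ has the form $(\frac12,\frac13,\langle kt\rangle)$ with $k\equiv1\pmod6$, and $\langle kt\rangle\ge t$ for these $k$. The value $\frac{30}{31}$ is attained by Example \ref{ex: 30/31}.
\end{proof}

\begin{proof}[Verification of Example \ref{ex: 30/31}]
The group acts freely outside the $x_1$-axis, so the quotient has no boundary. By Lemma \ref{lem: A}(2), the weight $\frac1{31}(31,5,12,18)$ gives log discrepancy $\frac{30}{31}$.

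Conversely, let an integral valuation have log discrepancy less than $1$ and values $(\alpha,\beta,z,u)$. As $x_1$ is invariant, we have $\alpha\ge1$. Lemma \ref{lem: A}(1) gives $3z>1$ and $2u>1$, so $31z\ge11$ and $31u\ge16$. Write $z+u=1-\frac k{31}$. Then $1\le k\le4$, and $(31z,31u)$ is the residue of $(12k,18k)$ modulo $31$. For $k=2,3,4$, these residues are $(24,5)$, $(5,23)$ and $(17,10)$, all of which violate the bounds. So $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: 25/26}]
By Lemma \ref{lem: 5/6} and Remark \ref{rem: inertia}, we may assume that $x$ is closed and $X$ is toric. The mld is at least $1$ at a closed point that is not fixed by the torus. The bound therefore follows from Proposition \ref{prop: toric}.

For $\frac1{26}(5,7,13)$, only odd multiples of the generator can give a positive lattice point of sum less than $1$. For $k=1,3,\dots,25$, the residues of $5k$ and $7k$ modulo $26$ have sums
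$$12,\ 36,\ 34,\ 32,\ 30,\ 28,\ 26,\ 24,\ 22,\ 20,\ 18,\ 16,\ 40.$$
So the mld at the origin is $\frac{12+13}{26}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: thresholds}]
By \cite[Theorem 1.14]{LS23}, we have $\delta_{\Rct}(d)\le\delta_{\Rct,\Ft}(d)\le\delta_{\glct}(d)=\epsilon$. For the converse, let $X$ have dimension $d$. Suppose that $(X,bS)$ has an $\Rr$-complement $(X,B^+)$ for some $b\in(1-\epsilon,1)$. Then $S$ is reduced. We must show that $(X,S)$ has an $\Rr$-complement.

If $X$ is of Fano type, let $Y\to X$ be a small $\Qq$-factorialization and put $T=0$. Otherwise, let $(Y,B_Y^+)$ be a $\Qq$-factorial dlt modification of $(X,B^+)$ and put $T=\lfloor B_Y^+\rfloor$. Let $S_Y$ be the part of the strict transform of $S$ not contained in $T$, and put $\Delta=T+S_Y$.

Run a $-(K_Y+\Delta)$-MMP with scaling. It ends with a Mori fiber space or with a model on which $-(K_Y+\Delta)$ is semi-ample. In the Fano type case this follows from \cite{BCHM10}. In the other case it follows from our assumption, because $(Y,B_Y^++\eta(B_Y^+-\Delta))$ is dlt for small $\eta>0$ and
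$$K_Y+B_Y^++\eta(B_Y^+-\Delta)\sim_\Rr-\eta(K_Y+\Delta).$$

Use primes for the resulting model and the divisors on it. The MMP is crepant for the given complement, so $(Y',T'+bS')$ still has an $\Rr$-complement. By Proposition \ref{prop: special} and Lemma \ref{lem: round}, the pair $(Y',\Delta')$ is lc.

If $Y'$ is a Mori fiber space, then $K_{Y'}+T'+b'S'$ is numerically trivial on the general fiber for some $b'\in[b,1)$. The fiber is then a special pair with $B_0$ reduced, contrary to Proposition \ref{prop: special}.

Hence $-(K_{Y'}+\Delta')$ is semi-ample, and $(Y',\Delta')$ has an $\Rr$-complement. The MMP is $(K_Y+\Delta)$-positive, so the crepant pullback of this complement is an $\Rr$-complement of $(Y,\Delta)$. Its image on $X$ is an $\Rr$-complement of $(X,S)$.
\end{proof}

\end{document}
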